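\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,fullpage,hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\area}{area}
\newcommand{\Autred}{\operatorname{Aut}_{\rm red}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oo}{\mathfrak{o}}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Virtually abelian reduced automorphism groups and the Gauss--Bonnet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H56, 14J28}

\begin{document}

\begin{abstract}
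Brandhorst and Mezzedimi completed the classification of even hyperbolic lattices with virtually abelian reduced automorphism group by finding, with a computer, the $48$ lattices of hyperbolic type. We derive these lattices by hand. They are characterized by a condition on isotropic vectors and the vanishing of an Euler characteristic, and the latter is an equation in multiplicative arithmetic functions. We also correct a sign in one of their Gram matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an even hyperbolic lattice and $\HH_L$ its hyperbolic space. The reflections in vectors of square $-2$ generate the Weyl group $W(L)\subseteq\Or^+(L)$. We fix a closed chamber $\D\subseteq\HH_L$ of $W(L)$ and identify its stabilizer with the \emph{reduced automorphism group} $\Autred(L)=\Or^+(L)/W(L)$. When $L$ is the Picard lattice of a complex projective K3 surface, this is the automorphism group of the surface up to finite groups.

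For $\Autred(L)$, being virtually solvable, being virtually abelian and being elementary are equivalent \cite[\S5.5]{Ra}. An elementary group is finite, or \emph{of parabolic type} (infinite, with a unique finite orbit at infinity, which is a single point), or \emph{of hyperbolic type} (virtually infinite cyclic, without parabolic elements). In the last case we say that $L$ is of hyperbolic type. The subject of this paper is the following result of Brandhorst and Mezzedimi \cite{BM25}.

\begin{theorem}\label{thm:main}
Up to isometry, exactly $360$ even hyperbolic lattices $L$ of rank at least $3$ have virtually solvable $\Autred(L)$. The group is
\begin{enumerate}
\item finite exactly for the $118$ lattices of Nikulin and Vinberg, which have rank at most $19$;
\item of parabolic type exactly for the $194$ Borcherds lattices, which have rank at most $26$;
\item of hyperbolic type exactly for the $48$ lattices of Theorems~\ref{thm:3} and~\ref{thm:4}, which have rank at most $4$.
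\end{enumerate}
\end{theorem}

Three ingredients predate \cite{BM25}. Part (1) is due to Nikulin and Vinberg \cite{Ni83,Ni84,Vi}. Part (2) is \cite[Theorems~1.2 and~1.3]{BM22}; see also \cite{Yu}. Finally, in rank at least $5$ an infinite virtually solvable $\Autred(L)$ is of parabolic type, by \cite[Theorem~9.1.1]{Ni83} in the form \cite[Theorem~1.4]{BM22}. These three results are quoted in \cite{BM25}, and we quote them too. What remains, and what \cite{BM25} proves, is part (3) in ranks $3$ and $4$.

Nikulin \cite{Ni99} showed that there are finitely many lattices of hyperbolic type in these ranks, by finding a rational basis of roots with products at most $18$, and he gave examples. The proof in \cite{BM25}, the only one we know of, starts from this bound. In rank $4$ it sorts about $1.5$ million Gram matrices into $71299$ isometry classes, filters them through three tests, and runs Borcherds' method on the survivors. The proof below needs no computer. It does not use Nikulin's bound or the lists in (1) and (2), and it never computes an automorphism group. The same equation excludes the lattices that are not in the list and certifies those that are.

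\subsection*{Strategy and outline}
In Section~\ref{sec:prelim} we show that, in the absence of parabolic elements, a lattice of rank $3$ or $4$ with a root is of hyperbolic type if and only if the Euler characteristic of $\Autred(L)$ vanishes. By Gauss--Bonnet, this says that an area equals a weighted number of vertices. Section~\ref{sec:counts} computes both sides. For isotropic lattices we count quadratic or Hermitian binary forms modulo $n$. For anisotropic lattices there is at most one orbit of vertices of each type, and the areas come from Siegel's formula for ternary forms. In Section~\ref{sec:class} we solve the equation.

Several of the ideas are borrowed. In rank $3$ our equation is a form of the genus formula for modular and Shimura curves, and genus was used to constrain arithmetic reflection groups in \cite{LMR}. Sorting lattices by the root system at a vertex goes back to the work of Nikulin and Vinberg on part (1). The passage to an overlattice $U\oplus R$ appears in \cite{BM22}. The model by Hermitian matrices is classical; see \cite{HL,HO} for modular and Bianchi groups acting on K3 surfaces. The condition on isotropic vectors in Lemma~\ref{lem:adm} and the remark on overlattices at the end of the proof of Theorem~\ref{thm:4} also underlie two of the tests in \cite{BM25}.

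\section{Preliminaries}\label{sec:prelim}

Lattices are even unless stated otherwise, and hyperbolic means of signature $(1,*)$. We put $q(x)=x^2/2$ and $\disc L=|\det L|$. A \emph{root} is a vector of square $-2$, and root lattices are negative definite. We write $[a]$ for the lattice of rank one with Gram matrix $(a)$, and $U(n,k)$ for the lattice with Gram matrix $\left(\begin{smallmatrix}0&n\\n&2k\end{smallmatrix}\right)$. We abbreviate $U(n)=U(n,0)$ and $U=U(1)$. The root lattices of rank at most $3$ are $A_1$, $A_1^2$, $A_2$, $A_1^3$, $A_1A_2=A_1\oplus A_2$ and $A_3$. None of them has a proper even overlattice.

We call $L$ \emph{admissible} if it contains a root and, for every primitive isotropic $e\in L$, the roots of $e^\perp/\ZZ e$ span it over $\QQ$.

\begin{lemma}\label{lem:adm}
A lattice of rank at least $3$ and of hyperbolic type is admissible. If $L$ is admissible, then $\Autred(L)$ has no parabolic elements, and every rational isotropic ray in the closure of $\D$ is an ideal vertex of $\D$ with compact cross-section.
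\end{lemma}

\begin{proof}
If $L$ has no roots, then $\Autred(L)=\Or^+(L)$ has finite covolume and is not elementary. Let $e$ be primitive and isotropic. After applying $\pm W(L)$, it lies in the closure of $\D$. A small horoball at $e$ meets only the mirrors through $e$, because the other roots satisfy $|r.e|\geq1$. So $\D$ meets a small horosphere in an alcove of an affine reflection group. The stabilizer of $e$ in $\Autred(L)$ acts properly and cocompactly on this alcove, which is bounded exactly when the roots span $e^\perp/\ZZ e$ over $\QQ$. If it is unbounded, the stabilizer contains a parabolic element.

Conversely, a parabolic element of $\Autred(L)$ has a unipotent power $g$, and its fixed point is the image of $(g-1)^2$. This point is rational, lies in the closure of $\D$, and has infinite stabilizer, so its alcove is unbounded.
\end{proof}

Let $L$ be admissible of rank $3$ or $4$. Choose a subgroup $\Gamma\subseteq\Or^+(L)$ of finite index containing $W(L)$, and let $G$ be the stabilizer of $\D$ in $\Gamma$. The \emph{type} of a finite vertex of $\D$ is the lattice spanned by the roots orthogonal to it. A root lattice of corank one occurs as a type if and only if it embeds in $L$. We give the types the following weights:
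\[
\begin{array}{c|cc|ccc}
\text{type}&A_1^2&A_2&A_1^3&A_1A_2&A_3\\\hline
\text{weight}&3&4&3&4&6
\end{array}
\]
Summing over $G$-orbits of vertices, put
\[
V=\sum_{x\text{ finite}}\frac{\operatorname{weight}(x)}{|G_x|},\qquad
c=\sum_{x\text{ ideal}}\frac1{|G_x|},\qquad
S=\frac6\pi\cdot\begin{cases}\area(\D/G)&\text{if }\rk L=3,\\ \area(\partial\D/G)&\text{if }\rk L=4.\end{cases}
\]

\begin{proposition}\label{prop:GB}
The rational Euler characteristic $\chi$ of $G$ satisfies
\[
12\chi=V+6c-S\quad(\rk L=3),\qquad 24\chi=V+12c-S\quad(\rk L=4).
\]
The lattice $L$ is of hyperbolic type if and only if $\chi=0$.
\end{proposition}

\begin{proof}
Let $G_0\subseteq G$ be a torsion-free, orientation-preserving subgroup of finite index. Let $\D^*$ be the union of $\D$ and its ideal vertices, a convex set in the Klein model. The group $G_0$ acts on it freely and properly. The ends of $\D/G=\HH_L/\Gamma$ correspond to the finitely many orbits of rational isotropic rays. By Lemma~\ref{lem:adm}, $X=\D^*/G_0$ is therefore a compact orientable aspherical manifold with nonempty boundary, and $\chi=\chi(X)/[G:G_0]$.

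In rank $3$ the exterior angles of $X$ are $\pi/2$ at type $A_1^2$, $2\pi/3$ at type $A_2$, and $\pi$ at an ideal vertex. Gauss--Bonnet gives the first formula. In rank $4$ we have $2\chi(X)=\chi(\partial X)$, and we apply Gauss--Bonnet to $\partial X$. The face angles add up to $3\pi/2$, $4\pi/3$, $\pi$ at vertices of type $A_1^3$, $A_1A_2$, $A_3$, and to $0$ at an ideal vertex. The angle defects are thus $\pi/6$ times $3,4,6,12$, which gives the second formula.

If $L$ is of hyperbolic type, we can take $G_0\cong\ZZ$, so $\chi=0$. Conversely, let $\chi=0$. As there are no parabolic elements, it suffices to prove $G_0\cong\ZZ$. In rank $3$ this holds because $X$ is an annulus.

In rank $4$ some component $T$ of $\partial X$ is a sphere or a torus. Let $\widetilde T\subseteq\D^*$ be a component of its preimage and $C\subseteq G_0$ the stabilizer of $\widetilde T$. Then $C$ is abelian, discrete, torsion-free and without parabolic elements. So it is trivial or infinite cyclic, and its limit set $\Lambda$ has at most two points, none in $\D^*$. Let $\Sigma\cong S^2$ be the boundary of the closure of $\D$ in the Klein model. The surface $\widetilde T$ is open in $\Sigma\setminus\Lambda$. It is also closed there, because $\widetilde T/C$ is compact. Since $\Sigma\setminus\Lambda$ is connected, $\widetilde T$ is the whole boundary of $\D^*$. Hence $G_0=C$, and this group is nontrivial because $\chi=0$.
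\end{proof}

\section{The counts}\label{sec:counts}

\subsection{Isotropic lattices}
Let $L$ be admissible of rank $m+2\in\{3,4\}$, and let $e'\in L$ be primitive and isotropic. Then $R=e'^\perp/\ZZ e'$ is $A_1$, $A_2$ or $A_1^2$. Write $e'.L=n\ZZ$ and $e=e'/n$. The overlattice $L_0=L+\ZZ e$ is even and satisfies $e.L_0=\ZZ$. So $L_0=U\oplus R$, where $U$ has a standard basis $e,f$, and
\[
L=\ker(\varphi\colon L_0\to\ZZ/n),\qquad\varphi(e)=1,\qquad\disc L=n^2\disc R.
\]
Conversely, each such kernel is isotropic and contains a root.

Identify $R$ with the ring $\oo=\ZZ$, $\ZZ[\omega]$ or $\ZZ[i]$ respectively, where $\omega=e^{2\pi i/3}$ and $q(z)=-|z|^2$. Put $\Tr z=z+\bar z$. Then $L_0$ is the lattice of Hermitian matrices $xe+yf+z=\left(\begin{smallmatrix}x&z\\\bar z&y\end{smallmatrix}\right)$ with $q=\det$, and $\SL_2(\oo)$ acts by $Y\mapsto gYg^*$. Its image is the rotation subgroup of $W(L_0)$. Indeed, $\SL_2(\oo)$ is generated by elementary matrices, which act as translations in the affine Weyl groups of $e^\perp$ and $f^\perp$, and the product of the reflections in roots $r,r'$ is induced by $r\operatorname{adj}(r')$.

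We encode $\varphi$ by the form
\[
H(v)=\varphi(vv^*)=|s+\beta t|^2-\Delta|t|^2\pmod n,\qquad v=(s,t)\in\oo^2,
\]
where $\varphi(z)=\Tr(\bar\beta z)$ on $R$, $\beta\in R^\vee$, and $\Delta=|\beta|^2-\varphi(f)$. We call such forms \emph{monic}. For instance, $|s|^2-k|t|^2$ gives $L\cong U(n,k)\oplus R$.

The chamber $P$ of $L_0$ is the classical triangle, tetrahedron or square pyramid with the single ideal vertex $e$. Its walls are given by $f-e$ together with
\[
r_1,\ e-r_1;\qquad r_1,\ r_2,\ e-r_1-r_2;\qquad r_1,\ r_2,\ e-r_1,\ e-r_2
\]
respectively, where the $r_j$ are simple roots of $R$. The simple roots at a finite vertex of $P$ form a basis of $L_0$ together with $e$. So, up to units, exactly one surjection $L_0\to\ZZ/n$ vanishes on them. We call the corresponding $H$ a \emph{vertex form}. For $\oo=\ZZ$ the vertex forms are $s^2+t^2$, of type $A_1^2$, and $s^2+st+t^2$, of type $A_2$. The others have the following values of $\Delta=|\beta|^2-1$:
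\[
\begin{array}{c|cc|ccc}
\oo&\multicolumn{2}{c|}{\ZZ[\omega]}&\multicolumn{3}{c}{\ZZ[i]}\\\hline
\text{vertex}&A_1A_2&A_3\text{ (twice)}&A_1^3&A_1A_2\text{ (twice)}&A_3\\
\Delta&-1&-2/3&-1&-3/4&-1/2
\end{array}
\]

Let $\Omega$ be the $\SL_2(\oo)$-orbit of $\varphi$, taken up to multiplication by $(\ZZ/n)^\times$. It is also the $W(L_0)$-orbit, since $L$ is preserved by the reflection in one of its roots. For $\psi\in\Omega$, let $w=w(\psi)$ be the additive order of $\psi(e)$. Put $\tau=1$ if $\oo\ne\ZZ[i]$. For $\oo=\ZZ[i]$ put
\[
\tau=5\ \text{ if $w$ is odd},\qquad \tau=4+\#\{j:\psi(r_j)\notin2\ZZ\psi(e)\}\ \text{ if $w$ is even}.
\]
We take for $\Gamma$ the stabilizer of $L$ in $W(L_0)$.

\begin{proposition}\label{prop:iso}
Let $B(v,v')=H(v+v')-H(v)-H(v')$. The lattice $L=\ker\varphi$ is admissible if and only if
\begin{equation}\tag{$*$}
\nu(v):=\gcd(H(v),n)\ \text{ divides }\ B(v,v')\quad\text{for all unimodular $v$ and all $v'$ in $\oo^2$.}
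\end{equation}
In that case $V$ is the total weight of the finite vertices of $P$ whose form lies in $\Omega$, and $c=\sum_\Omega w^{-m}$. Setting $\eta=c^{-1}\sum_\Omega\tau w^{1-m}$, the lattice is of hyperbolic type if and only if
\begin{equation}\label{eq:iso}
V=c(\eta-6)\quad(\oo=\ZZ),\qquad V=4c(\eta-3)\quad(\oo=\ZZ[\omega]),\qquad V=c(\eta-12)\quad(\oo=\ZZ[i]).
\end{equation}
\end{proposition}

\begin{proof}
Every rational isotropic line is spanned by $ge$ for some $g\in\SL_2(\oo)$. Put $\psi=\varphi\circ g$. The definite lattice attached to this line in $L$ is $\{z\in R:\psi(z)\in\ZZ\psi(e)\}$. It has $m$ independent roots if and only if it equals $R$. If $g$ has columns $v,v'$, then $\psi(e)=H(v)$, $\psi(z)=B(v,\bar zv')$ and $B(v,zv)=\Tr(z)H(v)$. This gives $(*)$.

The chamber $\D$ is tiled by copies $gP$ with $g\in W(L_0)$. The group $G$ permutes the tiles freely, and $gP\mapsto\psi=\varphi\circ g$ identifies the set of orbits with $\Omega$. The wall of $gP$ given by $gr$ lies in $\partial\D$ if and only if $\psi(r)=0$. A finite vertex of $\D$ has the same roots in $L$ and $L_0$, so it belongs to just one tile in $\D$. This gives $V$. At the ideal vertex $ge$, the alcove of $L$ is that of $L_0$ dilated by $w$, so $w^m$ tiles meet there. This gives $c$.

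It remains to compute $S$. If $\oo=\ZZ$, then $P$ has area $\pi/6$, so $S=|\Omega|=c\eta$. In rank $4$,
\[
S=\sum_r a_r\,\#\{\psi\in\Omega:\psi(r)=0\},
\]
where $r$ runs over the walls of $P$ and $a_r\pi/6$ is the area of the face. Proposition~\ref{prop:GB} for $L_0$, where $G=1$, gives $\sum a_r=4$ for $\ZZ[\omega]$ and $\sum a_r=5$ for $\ZZ[i]$. Roots with product $1$ are conjugate under $W(L_0)$, so they give the same count. For $r\perp e$ we find the count by averaging over the translations $r\mapsto r+(\lambda.r)e$ with $\lambda\in R$.

For $\ZZ[\omega]$ all four roots are conjugate, and $\lambda.r_1$ takes every integer value. Each count is therefore $\sum_\Omega1/w$, and $S=4c\eta$.

For $\ZZ[i]$ the faces on $r_1^\perp$ and $r_2^\perp$ are chambers of $U\oplus A_1$, so $a_{r_j}=1$. The other three roots are conjugate, so we may replace them by the two roots $e-r_j$, each with coefficient $3/2$. Here $\lambda.r_j$ runs over $2\ZZ$. The proportions of translates of $\psi$ that vanish on $r_j$ and on $e-r_j$ are $(1/w,1/w)$ if $w$ is odd. If $w$ is even, they are $(2/w,0)$ when $\psi(r_j)\in2\ZZ\psi(e)$ and $(0,2/w)$ otherwise. Hence $S=\sum_\Omega\tau/w=c\eta$. Now apply Proposition~\ref{prop:GB}.
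\end{proof}

Since $\SL_2(\oo)$ surjects onto $\SL_2(\oo/n)$, the set $\Omega$ is the product of the orbits modulo the prime powers $p^a\parallel n$. So $(*)$ is a local condition, and \emph{$c$ and $\eta$ are products of local factors}. For $\oo=\ZZ[i]$ we include $\tau$ in the factor at $2$, so the factor of $\eta$ at $2$ is $5$ when $n$ is odd.

\begin{lemma}\label{lem:local}
Let $n=p^a>1$. Up to a substitution $s\mapsto s+\lambda t$, the monic forms satisfying $(*)$ are those in the following table. A condition on $k$ means that $H\equiv|s|^2-k|t|^2\pmod n$ for some integer $k$ satisfying it.
\[
\begin{array}{c|c|l|l|l|c}
&\oo&\text{form}&\text{values of }\nu&\text{frequencies}&\text{factor of }\eta\\\hline
\mathrm{Z1}&\ZZ&H\text{ irreducible mod }p&1&&n\\
\mathrm{Z2}&\ZZ&p\parallel k,\text{ or }p=2,\ k\equiv3\ (4)&1,p&p:1&n(p+1)/(2p)\\
\mathrm{Z3}&\ZZ&n=4,\ k=0&1,4&2:1&2\\
\mathrm{Z4}&\ZZ&8\mid n,\ k\equiv8\ (16)&1,4,8&4:1:1&3n/8\\\hline
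\mathrm{C}&\ZZ[\omega],\ZZ[i]&p\text{ inert},\ p\parallel k&1,p&p^2:1&n(p+1)/(2p)\\
\mathrm{E1}&\ZZ[\omega]&p=3,\ k\equiv2\ (3)&1&&n\\
\mathrm{E2}&\ZZ[\omega]&p=3,\ k\equiv6\ (9)&1,3&3:1&n/2\\
\mathrm{G1}&\ZZ[i]&p=2,\ \varphi(r_1),\varphi(r_2),\varphi(f)\text{ odd}&1&&6n\\
\mathrm{G2}&\ZZ[i]&p=2,\ k\equiv3\ (4)&1,2&2:1&3n\\
\mathrm{G3}&\ZZ[i]&n=4,\ k=0&1,2,4&4:1:1&8
\end{array}
\]
\end{lemma}

\begin{proof}
A nonsingular zero $(s,1)$ of $H$ modulo $p$ violates $(*)$. The substitution adds $\lambda$ to $\beta$, so we can reach $\beta=0$ unless $p\mid\disc R$ and $\beta\notin\oo$.

Consider these exceptions first. If $\oo=\ZZ$, or if $\oo=\ZZ[i]$ and $\beta=(1+i)/2$, then $H$ reduces to $s^2+st+\varphi(f)t^2$ over the residue field $\mathbb F_2$. This gives Z1 or G1 when $\varphi(f)$ is odd, and the nonsingular zero $(0,1)$ otherwise. For $\oo=\ZZ[i]$ and $\beta=1/2$ or $i/2$, there is a nonsingular zero with $s\in\{0,i\}$ or $s\in\{0,1\}$ respectively. For $\oo=\ZZ[\omega]$ there is one with $s\in\sqrt{-3}\,\ZZ$.

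Now let $H=|s|^2-k|t|^2$, so that $B(v,v')=\Tr(s\bar s')-k\Tr(t\bar t')$. Suppose $p\nmid\disc R$. There is a nonsingular zero if $k$ is a nonzero value of $|s|^2$ modulo $p$, which for $\oo\neq\ZZ$ holds whenever $p\nmid k$. There is also one if $p\mid k$ and $p$ splits in $\oo$. If $n=2$ divides $\disc R$, the cases $k=0,1$ are equivalent and appear in the table. Every remaining form outside the table is covered below, where the modulus in brackets is assumed to divide $n$:
\[
\begin{array}{c|c|ccc|ccc|cccc}
&p\nmid\disc R&\multicolumn{3}{c|}{\ZZ}&\multicolumn{3}{c|}{\ZZ[\omega]}&\multicolumn{4}{c}{\ZZ[i]}\\\hline
k&0\,(p^2)&1\,(4)&4\,(8)&0\,(16)&1\,(3)&3\,(9)&0\,(9)&1\,(4)&2\,(4)&4\,(8)&0\,(8)\\
s&p&1&2&4&1&\sqrt{-3}&3&1&1+i&2&2+2i
\end{array}
\]
In each column the modulus divides $H(s,1)$ but not all of $\Tr(s\oo)$, so $(*)$ fails.

For a form in the table, $H$ has at most one zero on the projective line over the residue field, and $p\mid B(v,\cdot)$ for $v$ above that zero. There $\nu(v)=p$, with these exceptions: in Z3 and G3 we have $\nu=4$ when $2\mid s$, and in Z4 we have $\nu=4$ when $2\parallel s$ and $\nu=8$ when $4\mid s$. This proves $(*)$ and gives the frequencies.

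The factor of $\eta$ is $n\,\mathbb E[\tau\nu^{m-1}]/\mathbb E[\nu^m]$, where $\mathbb E$ is the average over $\SL_2(\oo/n)$ and $\tau$ is omitted for odd $p$. It remains to find $\tau$. In G1 no form in the orbit has a zero modulo $2$, so all are of type G1 and $\tau=6$. In G2 and G3 a form in the orbit is $\alpha|s|^2+\Tr(\bar bs\bar t)+\alpha'|t|^2$, with $b\in\ZZ[i]$ and $|b|^2=\alpha\alpha'+k$. We have $\tau=4$ if $\alpha$ is odd, and $\tau=5$ if $n\mid\alpha$. Otherwise $\alpha\equiv2\pmod4$, $\alpha'$ is odd, and $\tau-4$ is the number of odd coordinates of $b$, which is $1$ in G2 and $2$ in G3. So the listed values of $\nu$ come with $\tau=4,5$ in G2 and with $\tau=4,6,5$ in G3. The last column follows.
\end{proof}

\subsection{Anisotropic lattices}
For anisotropic lattices we take $\Gamma=\Or^+(L)$. Since $c=0$, the equation $\chi=0$ reads $S=V$. As $S>0$, it forces $L$ to contain a root lattice $Q$ of corank one. Then
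\begin{equation}\label{eq:glue}
L=Q+\ZZ(\gamma+t),\qquad\gamma\in Q^\vee,\qquad t\perp Q,\qquad t^2=\frac{\disc L}{\disc Q},\qquad\gamma^2+t^2\in2\ZZ,
\end{equation}
with $t$ in the positive cone.

\begin{lemma}\label{lem:vertex}
Let $L$ be hyperbolic of rank $3$ or $4$ and contain a root lattice $Q$ of corank one. Then $L$ is determined by $Q$ and $\disc L$. The vertices of type $Q$ form one orbit under $\Autred(L)$, with stabilizer the group of diagram automorphisms of $Q$ that fix $\gamma$ modulo $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, $\disc L$ determines $\gamma^2$ modulo $2$. The possible values of $-\gamma^2$ are
\[
A_1^2:\ 0,\tfrac12,1;\quad A_2:\ 0,\tfrac23;\quad A_1^3:\ 0,\tfrac12,1,\tfrac32;\quad A_1A_2:\ 0,\tfrac12,\tfrac23,\tfrac76;\quad A_3:\ 0,\tfrac34,1.
\]
Each value determines the class of $\gamma$ up to a diagram automorphism. So the pair $(L,Q)$, with a chosen set of simple roots of $Q$, is unique up to an isometry respecting the positive cones. Finally, an element of $\Or^+(L)$ that maps the simple roots at one vertex of $\D$ to those at another preserves $\D$.
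\end{proof}

In rank $3$ we write $L_3(N)$ and $L_4(N)$ for the lattices of discriminant $2N$ that contain $A_2$ and $A_1^2$ respectively. With $\epsilon,\epsilon'\in\{0,1\}$, they are
\[
L_3(3l+\epsilon)=\begin{pmatrix}2l&\epsilon&0\\\epsilon&-2&1\\0&1&-2\end{pmatrix},\qquad
L_4(4l+\epsilon+\epsilon')=\begin{pmatrix}2l&\epsilon&\epsilon'\\\epsilon&-2&0\\\epsilon'&0&-2\end{pmatrix}.
\]
The lattice $L_\delta(N)$ is isotropic if and only if $N$ is a norm from $\QQ(\sqrt{-\delta})$.

For a hyperbolic lattice $M$ of rank $3$, put $\mu(M)=\frac6\pi\area(\HH_M/\Or^+(M))$. Then $S=\mu(L)$ in rank $3$. In rank $4$, the quotient $\partial\D/G$ is the image of the union of all mirrors, so
\begin{equation}\label{eq:mirrors}
S=\sum_r[\Or^+(r^\perp):\Gamma_r]\,\mu(r^\perp),
\end{equation}
where $r$ runs over the $\Gamma$-orbits of roots.

We use Siegel's volume formula in the following form; see the main formula of \cite{GHS}. If the genus of $M$ has one proper spinor genus, then $\mu(M)$ is an absolute constant times $\prod_p2m_p(M)$. Here $m_p$ is the $p$-mass of Conway and Sloane \cite{CS}, which is unchanged by rescaling and by duality. Since $\mu(U\oplus A_1)=1$, this means
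\begin{equation}\label{eq:siegel}
\mu(M)=\prod_p\mu_p,\qquad\mu_p=\frac{m_p(M)}{m_p(U\oplus A_1)}=\begin{cases}2(1-p^{-2})\,m_p(M)&\text{if $p$ is odd},\\6\,m_2(M)&\text{if }p=2.\end{cases}
\end{equation}

Each $M$ to which we apply \eqref{eq:siegel} has a binary sublattice on which $-q$ is $x^2+xy+y^2$, $x^2+y^2$, $x^2+2y^2$ or $x^2+3y^2$. Reflections in its vectors with $q\in\ZZ_p^\times$ show that the local spinor norm groups contain the norms of local units of $\QQ(\sqrt{-3})$, $\QQ(i)$ or $\QQ(\sqrt{-2})$. Together with $-1$, these generate $\prod_p\ZZ_p^\times$. So there is one proper spinor genus, and $M$ is unique in its genus \cite[\S\S102,~104]{OM}.

The table lists the values that we need. The mass $m_p$ is displayed as the product of the diagonal factor, the cross term and the type factor of \cite{CS}. The letters $a,b,u$ denote $p$-adic units. The binary form $q_0$ is nondegenerate modulo $p$, with $\varepsilon=1$ if it is isotropic and $\varepsilon=-1$ otherwise. If $p\nmid\frac12\disc M$, then $\mu_p=1$.
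\[
\begin{array}{c|l|c|c}
p&q\text{ over }\ZZ_p&m_p&\mu_p\\\hline
\text{odd}&q_0\oplus\langle p^ku\rangle,\ k\ge1&\frac1{4(1-\varepsilon/p)}\cdot p^k&p^{k-1}(p+\varepsilon)/2\\
2&q_0\oplus\langle2^ku\rangle,\ k\ge1&\frac1{4(2-\varepsilon)}\cdot2^{k+1}\cdot\frac14&2^{k-1}(2+\varepsilon)/2\\
3&\langle a,3b,3^ku\rangle,\ k\ge2&\frac18\cdot3^k&2\cdot3^{k-2}\\
2&\langle a,b,u\rangle\text{ isotropic}&\frac14&3/2\\
2&\langle a,b,u\rangle\text{ anisotropic}&\frac1{12}&1/2\\
2&\langle a,b,2u\rangle&\frac1{16}\cdot2\cdot2&3/2\\
2&\langle a,a,4u\rangle&\frac1{16}\cdot4&3/2\\
2&\langle a,a,2^ku\rangle,\ k\ge3&\frac1{32}\cdot2^k&3\cdot2^{k-4}
\end{array}
\]

For $\delta\in\{3,4,8\}$ and a positive integer $u$ prime to $\delta$, define
\[
F_\delta(u)=\prod_{p^k\parallel u}\frac{p^{k-1}}2\Bigl(p+\Bigl(\frac{-\delta}p\Bigr)\Bigr).
\]
The factors that are at most $8$ are
\begin{equation}\label{eq:small}
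\begin{array}{c|cccccccccccc}
p^k&2&4&8&16&32&3&9&5&7&11&13&17\\\hline
F_3&\frac12&1&2&4&8&&&2&4&5&7&8\\
F_4&&&&&&1&3&3&3&5&7&\\
F_8&&&&&&2&6&2&3&6&6&
\end{array}
\end{equation}

\begin{lemma}\label{lem:area}
We have $\mu(L_3(3^au))=\mu_3F_3(u)$ for $3\nmid u$, and $\mu(L_4(2^au))=\mu_2F_4(u)$ for odd $u$, where
\[
\mu_3=\begin{cases}1&a=0,\\2&a=1,2,\ u\equiv1\ (3),\\1&a=1,2,\ u\equiv2\ (3),\\2\cdot3^{a-3}&a\ge3,\end{cases}
\qquad
\mu_2=\begin{cases}1&a=0,\\3/2&a=1,2,\ u\equiv1\ (4),\\1/2&a=1,2,\ u\equiv3\ (4),\\3/2&a=3,4,5,\\3\cdot2^{a-6}&a\ge6.\end{cases}
\]
\end{lemma}

\begin{proof}
At $p\nmid\delta$ the root lattice in $L_\delta(N)$ splits off and plays the role of $q_0$, with $\varepsilon=(\frac{-\delta}p)$. This gives $F_\delta(u)$. For $\delta=3$ and $a\ge1$, the $3$-adic form is $\langle-1,-3,3^{a-1}u\rangle$, and the cases $a=1,2$ are dual up to scaling. For $\delta=4$ and $a\geq2$, the form is $\langle-1,-1,2^{a-2}u\rangle$. For $\delta=4$ and $a=1$ we have $u=2l+1$, and the first two basis vectors give $q_0=lx^2+xy-y^2$, with $\varepsilon=(-1)^l$.
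\end{proof}

\section{The classification}\label{sec:class}

By Lemma~\ref{lem:adm} and Proposition~\ref{prop:GB}, we have to find the admissible lattices with $\chi=0$.

\begin{theorem}\label{thm:3}
An even hyperbolic lattice of rank $3$ is of hyperbolic type if and only if it is isometric to one of the following $45$ pairwise non-isometric lattices:
\begin{enumerate}
\item[(a)] $L_3(N)$ for $N=15$, $24$, $30$, $33$, $34$, $40$, $42$, $45$, $46$, $60$, $64$, $70$, $72$, $78$, $90$, $100$, $126$, $144$, $180$, $270$;
\item[(b)] $L_4(N)$ for $N=14$, $21$, $24$, $28$, $30$, $48$, $49$, $60$, $96$, $144$;
\item[(c)] $U(n)\oplus A_1$ for $n=11,14,15,20,24$, and $U(n,k)\oplus A_1$ for $(n,k)=(8,2)$, $(8,3)$, $(8,6)$, $(9,3)$, $(12,3)$, $(12,6)$, $(12,8)$, $(16,8)$;
\item[(d)] $\left(\begin{smallmatrix}-2&3&n-3\\3&-2&2\\n-3&2&-2\end{smallmatrix}\right)$ for $n=6,10$.
\end{enumerate}
\end{theorem}

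\begin{proof}
\emph{Anisotropic lattices.} Let $\disc L=2N$. We solve $\mu(L)=V$. By Lemma~\ref{lem:vertex}, a sublattice $A_2$ contributes $2$ to $V$ if $3\mid N$, and $4$ otherwise. A sublattice $A_1^2$ contributes $3/2$ if $N$ is even, and $3$ otherwise.

Suppose $L$ contains both. All products in $L_4(4l)$ are even, and $L_3(9l)$ has rank one modulo $3$. So $N=2^i3^ju$ with $i,j\le1$ and $u$ prime to $6$. For $p\mid u$, comparing the two reductions modulo $p$ gives $(\frac{-3}p)=(\frac{-4}p)$, that is, $p\equiv\pm1\pmod{12}$. Taking $q_0$ from $A_2$ at $2$ and from $A_1^2$ at $3$, we get $\mu(L)=2^{-i}F_3(u)$. The equation becomes
\[
F_3(u)=3+4\cdot2^{i-j}.
\]
The available factors of $F_3(u)$ are $5,7,11$, from $p=11,13,23$, and numbers at least $19$. So $N=13,33,46$ or $78$, and $N=13$ is isotropic. The other three do occur. For them $N+3=b^2$ is a square. If $\varpi\in A_2^\vee$ has square $-2/3$, then one of $t\pm b\varpi$ is a root of $L_3(N)$, and it is orthogonal to a root of $A_2$.

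Suppose $L$ contains only $A_2$. By Lemma~\ref{lem:area} and \eqref{eq:small}, the solutions $N=3^au$ are
\[
\begin{array}{lll}
a=0,&F_3(u)=4:&u=7,16,28,34,40,70;\\
a=1,2,&F_3(u)=2:&u=5,8,14,20;\\
a=1,2,3,&F_3(u)=1:&u=1,4,10.
\end{array}
\]
The values $u=1,4,7,16,28$ are isotropic and are discarded.

Suppose $L$ contains only $A_1^2$. Then $N\not\equiv3\pmod4$, and the solutions $N=2^au$ are
\[
\begin{array}{lll}
a=0,&F_4(u)=3:&u=5,9,21;\\
a=1,2,&F_4(u)=3:&u=7,15;\\
1\le a\le5,&F_4(u)=1:&u=1,\text{ or }u=3\text{ with }a\ge3.
\end{array}
\]
The values $u=1,5,9$ are isotropic and are discarded.

Each $N$ retained in the last two cases is divisible by $4$, $9$, $5$, $7$ or $17$, so its lattice does contain only one of the two root lattices. We have obtained the $25$ lattices in (a) and (b) for which $N$ is not a square.

\smallskip
\emph{Isotropic lattices.} We solve $V=c(\eta-6)$, and first compute some local factors of $c$. A form of type Z1 is the norm form of the unramified quadratic extension of $\ZZ_p$ in some basis. As every unit is a norm, the orbit consists of all monic forms that are irreducible modulo $p$. So $c=p^{a-1}(p-1)/2$.

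In type Z2 the monic forms contribute half of $c$. They are the translates of the forms $s^2-ku^{-2}t^2$, where $u$ is a unit value of $H$. A form has $n/2$ translates if $4\mid n$, and $n$ otherwise, so $c\ge1$. For $n=2,4,8,3,9$ we have $ku^{-2}\equiv k\pmod n$, which gives $c=2,1,1,2,2$. It also shows that $k$ modulo $n$ is an invariant of the orbit for $n=8,9$.

Let $V=0$, so that $\eta=6$. By Lemma~\ref{lem:local}, the local factors that are at most $6$ are
\[
\begin{array}{c|ccccccccc}
p^a&2&4&8&16&3&9&5&7&11\\\hline
\mathrm{Z1}&2&4&&&3&&5&&\\
\mathrm{Z2}&\frac32&3&6&&2&6&3&4&6\\
\mathrm{Z3},\mathrm{Z4}&&2&3&6&&&&&
\end{array}
\]
A single factor $6$ gives $(n,k)=(8,2)$, $(8,3)$, $(8,6)$, $(8,7)$, $(16,8)$, $(9,3)$, $(9,6)$, $(11,0)$. The product $\frac32\cdot4$ gives $(14,0)$. The product $2\cdot3$ gives $(12,3)$, $(12,6)$, $(24,0)$, $(15,0)$ if the factor $2$ comes from $p^a=3$, and $(12,8)$, $(20,0)$ if it comes from $p^a=4$. If it comes from $p^a=2$, we get $s^2-3st+t^2$ modulo $6$ and modulo $10$. Their kernels have the Gram matrices (d) in the basis $f-e$, $r_1+3e$, $(n-3)e-r_1$.

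We must remove the orbits that contain a vertex form. When it satisfies $(*)$, the form $s^2+t^2$ has type Z2 at $2$ and type Z1 at the other primes dividing $n$, which are $\equiv3\pmod4$. Likewise $s^2+st+t^2$ has type Z2 at $3$ and type Z1 at the other primes, which are $\equiv2\pmod3$. So exactly $(8,7)$ and $(9,6)$ are removed, and (c) and (d) remain.

If $V=7$, both vertex forms lie in $\Omega$. Then all primes dividing $n$ are $\equiv11\pmod{12}$, so $c(\eta-6)$ is negative or at least $25$. If $V=3$, we may take $H=s^2+t^2$, and $c\ge1$ gives $6<\eta\le9$. If $V=4$, we may take $H=s^2+st+t^2$, and $c\ge\frac12$ gives $6<\eta\le14$. These bounds leave
\[
\begin{array}{c|ccc|cccccc}
H&\multicolumn{3}{c|}{s^2+t^2}&\multicolumn{6}{c}{s^2+st+t^2}\\\hline
n&7&9&12&8&10&11&12&15&18\\
\eta&7&9&9&8&10&11&8&10&12\\
c&3&3&1&2&1&5&2&4&1\\
c(\eta-6)&\mathbf3&9&\mathbf3&\mathbf4&\mathbf4&25&\mathbf4&16&6
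\end{array}
\]
As $N=n^2$, the five solutions are $L_4(49)$, $L_4(144)$, $L_3(64)$, $L_3(100)$ and $L_3(144)$.

\smallskip
\emph{The lattices are distinct.} Those in (b) contain no $A_2$, and those in (c) and (d) contain neither $A_2$ nor $A_1^2$. The discriminant then separates all but the pairs $(8,k)$ and $(12,k)$. For $n=8$ and $k=2,3,6$, the odd values of $q$ modulo $8$ are $\{1,7\}$, $\{3,7\}$, $\{5,7\}$. For $n=12$ and $k=8,3,6$, the form $q$ takes two, three and four values modulo $4$ respectively.
\end{proof}

\begin{theorem}\label{thm:4}
An even hyperbolic lattice of rank $4$ is of hyperbolic type if and only if it is isometric to one of
\[
U(6)\oplus A_1^2,\qquad[16]\oplus A_3,\qquad U(5)\oplus A_2,
\]
which have discriminants $144$, $64$ and $75$.
\end{theorem}

\begin{proof}
\emph{Isotropic lattices with $V=0$.} We use \eqref{eq:iso} and Lemma~\ref{lem:local}. For $\ZZ[\omega]$ we need $\eta=3$. The only local factors below $3$ are $3/2$ at $p=2$ and at $p=3$. So there is a single factor, and $(n,k)=(3,2)$, $(4,2)$ or $(5,0)$. The first two are the vertex forms with $\Delta=-1$ and $\Delta=-2/3$. No vertex form satisfies $(*)$ modulo $5$, so the third gives the solution $U(5)\oplus A_2$.

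For $\ZZ[i]$ we need $\eta=12$. The factor at $2$ is $5$, $6$, $8$ or at least $12$. The other factors are integers, equal to $2$ for $p^a=3$ and at least $4$ otherwise. This leaves G1 with $n=2$, G2 with $n=4$, and $(n,k)=(6,0)$. The first two are vertex forms. No vertex form satisfies $(*)$ modulo $6$, so the third gives the solution $U(6)\oplus A_1^2$.

\smallskip
\emph{Isotropic lattices with $V>0$.} We may assume that $H$ is a vertex form, and $n>1$ by \eqref{eq:iso}. By Lemma~\ref{lem:local}, an unramified prime dividing $n$ divides $\Delta$, and the ramified prime is excluded when $\Delta=-2/3$ or $-3/4$. So $n$ is a power of a single prime $p$, as listed below. If $b$ is the $p$-part of $\disc R$, then $H$ has at least $n^2/b$ translates. Hence $c\ge1/b$, with strict inequality if $\nu$ is not constantly $1$. The last two columns give the $n$ for which the right side of \eqref{eq:iso} is positive, and the resulting bound for that side.
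\[
\begin{array}{c|c|c|c|c|c|c|c}
\oo&\text{vertex}&p&\text{local type}&\eta&V&n&\text{right side}\\\hline
\ZZ[\omega]&A_1A_2&3&\mathrm{E1}&n&4&\ge9&\ge8\\
\ZZ[\omega]&A_3&2&\mathrm{C}&3n/4&\le12&\ge8&>12\\
\ZZ[i]&A_1^3&2&\mathrm{G2}&3n&3&\ge8&>3\\
\ZZ[i]&A_1A_2&3&\mathrm{C}&10n/3&\le8&\ge9&>18\\
\ZZ[i]&A_3&2&\mathrm{G1}&6n&6&\ge4&\ge9\text{ if }n\ge8
\end{array}
\]
Only the last row with $n=4$ survives. The eight monic forms of type G1 modulo $4$ are translates of one another. So $c=8/16$ and $c(\eta-12)=6=V$. This solution contains $A_3$ and has discriminant $64$, so it is $[16]\oplus A_3$ by Lemma~\ref{lem:vertex}.

\smallskip
It remains to show that $S=V$ has no anisotropic solution. Suppose $L$ is one, and put $d=\disc L$. By Hasse--Minkowski, $L$ is anisotropic over some $\QQ_p$, and then $-d$ is a square in $\QQ_p$. Among finite primes, $A_1A_2$ is anisotropic only at $3$, while $A_1^3$ and $A_3$ are anisotropic only at $2$. So $p$ is $2$ or $3$.

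\smallskip
\emph{Lattices anisotropic at $3$.} All vertices have type $A_1A_2$. By \eqref{eq:glue}, $d\equiv0,3,4$ or $7\pmod{12}$. Since $-d$ is a $3$-adic square, $9\mid d$, and $A_2$ is an orthogonal summand of $L$. Thus $V=2$.

Let $r$ be the root of $A_1$. Then $r^\perp=L_3(N)$, where $N=d/4$ if $d$ is even, and $N=d\equiv3\pmod4$ if $d$ is odd. In both cases $N=9^ju$ with $j\ge1$ and $u\equiv2\pmod3$. By \eqref{eq:mirrors} we have $\mu(r^\perp)\le2$, which forces $j=1$ and $u\in\{2,5,8,14,20\}$. None of these gives $N\equiv3\pmod4$, so $d$ is even and $r.L=2\ZZ$. A root $s\in A_2$ has $s.L=\ZZ$ and lies in a second orbit. Hence $\mu(r^\perp)<2$, so $u=2$ and $L=[12]\oplus A_1\oplus A_2$.

Now $s^\perp$ has an orthogonal basis $h,r,y$ with squares $12,-2,-6$. It has $\mu_2=3/2$ and, by duality, $\mu_3=1$. Since $(s+y)/2\in L$, the group $\Gamma_s$ fixes $y/2$ modulo $s^\perp$. The reflection in $v=h+3r+y$, of square $-12$, preserves $s^\perp$ and sends $y$ to $y-v$. So it is not in $\Gamma_s$. By \eqref{eq:mirrors}, $S\ge2\cdot\frac32>V$, a contradiction.

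\smallskip
\emph{Lattices anisotropic at $2$.} Here $d=4^ju$ with $u\equiv7\pmod8$, and the vertices have type $A_1^3$ or $A_3$. By \eqref{eq:glue}, $j=0$ is impossible, $j=1$ gives $\gamma^2\equiv-3/2$ or $-1$ respectively, and $j\ge2$ gives $\gamma\in Q$. In every case the class of $\gamma$ is fixed by all diagram automorphisms. So $A_1^3$ contributes $1/2$ to $V$, and $A_3$ contributes $3$.

Let $j=1$. No root splits off $L$: its complement would have odd half-discriminant, so it would define a smooth conic modulo $2$ and be isotropic over $\QQ_2$. Therefore every $r^\perp$ has the discriminant form of $L\oplus[2]$, and all of them lie in one genus \cite[Corollary~1.9.4]{Ni80}. We compute one of them.
\begin{itemize}
\item If $A_1^3\subseteq L$ and $r\in A_1^3$, then $r^\perp=L_4(4u)$, with $\mu=F_4(u)/2$.
\item If $A_3\subseteq L$, then by Lemma~\ref{lem:vertex} $L$ is the even sublattice of the odd lattice $[u]\oplus[-1]^3$. For $r=(0;1,-1,0)$, the lattice $r^\perp$ has discriminant $8u$, has only even products, and contains $A_1\oplus[-4]$. So $\mu_2=1/2$ and $\mu=F_8(u)/2$.
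\end{itemize}
These lattices are unique in their genus, so $S$ is an integer multiple of $\mu$ by \eqref{eq:mirrors}. If $A_3\not\subseteq L$, then $V=1/2$ and $F_4(u)=1$, so $u\in\{1,3\}$, which is impossible. If $A_3\subseteq L$, then $F_8(u)$ divides $2V\in\{6,7\}$. By \eqref{eq:small}, the only $u\equiv7\pmod8$ with $F_8(u)\le7$ are $7$ and $15$. We have $F_8(15)=4$, which divides neither. For $u=7$ the roots $(1;3,0,0)$ and $(0;0,1,\pm1)$ span $A_1^3$, so $2V=7$, whereas $F_8(7)=3$.

Let $j=2$. Then $L=[2u]\oplus A_1^3$ or $L=[4u]\oplus A_3$. In the first case all products are even, so $V=1/2$, and $S\ge\mu(L_4(4u))=F_4(u)/2\ge3/2$. In the second case $V\le7/2$, and some $r^\perp$ has $q=\langle2u,-1,-2\rangle$. By duality $\mu_2=3/2$, so $S\ge\frac32F_8(u)\ge9/2$. Thus $\chi<0$ in both cases.

Let $j>2$. Dividing $t$ by $2^{j-2}$ gives an overlattice $L'$ of the kind just treated. The elements of $\Autred(L')$ that preserve $L$ form a subgroup of finite index, and they preserve the chamber of $L$ containing that of $L'$. As $\Autred(L)$ is virtually cyclic, $\Autred(L')$ is finite or virtually infinite cyclic. Its Euler characteristic is then nonnegative, a contradiction.
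\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2), and the absence of hyperbolic type in rank at least $5$, are the earlier results stated in the introduction. Theorems~\ref{thm:3} and~\ref{thm:4} give part (3). The three cases are disjoint and exhaust the virtually solvable groups, and $118+194+48=360$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:3} agrees with the list in \cite[\S4]{BM25}. In rank $4$, the first lattice there is $U(6)\oplus A_1^2$. The second is the kernel of a form of type G1 modulo $4$, hence is $[16]\oplus A_3$. The third is printed as
\[
\begin{pmatrix}0&5&0&0\\5&-6&2&2\\0&2&-2&\epsilon\\0&2&\epsilon&-2\end{pmatrix}
\]
with $\epsilon=1$, and this sign needs to be changed. For $\epsilon=1$ the vector $(0,1,3,2)$ is isotropic and has product $1$ with the last basis vector. The lattice then splits as $U\oplus K$ with $K$ of rank $2$ and discriminant $75$, so it is not admissible. For $\epsilon=-1$ we have $\Delta=4/3-3\equiv0\pmod5$, and the lattice is $U(5)\oplus A_2$.
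\end{remark}

\end{document}
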